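\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{Visible actions of reductive groups on\\
Hermitian symmetric spaces and elliptic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

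\begin{document}
\maketitle

\begin{abstract}
Kobayashi proved that symmetric subgroups act strongly visibly on
Hermitian symmetric spaces. We determine all reductive subgroups with
this property, and do so for every elliptic orbit $D=G/L$ of a real
semisimple group. The action of a reductive subgroup $H$ on $D$ is
strongly visible if and only if it is coisotropic, if and only if the
compact dual of $D$ is $H_\C$-spherical.

If $L$ is compact, in particular if $D$ is Hermitian symmetric, then a
single anti-holomorphic involution of $D$ preserves all $H$-orbits, and
its fixed point set meets each of them. The proof has no case-by-case
part. Examples show that the criterion fails for non-reductive groups,
for general K\"ahler manifolds, and for visibility in the weaker sense.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let a Lie group $H$ act by biholomorphic maps on a connected complex
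manifold $(D,J)$. The following notions are due to Kobayashi
\cite{K05,K07}.

\begin{definition}\label{def:vis}
Consider a non-empty $H$-invariant open set $D'\subset D$ and a
submanifold $S\subset D'$ (a \textbf{slice}) with $D'=H\cdot S$.
The action is \textbf{visible} if these can be chosen so that $S$ is
totally real and $J(T_xS)\subset T_x(H\cdot x)$ for $x\in S$.
It is \textbf{strongly visible} if they can be chosen so that some
anti-holomorphic diffeomorphism $\sigma$ of $D'$ fixes $S$ pointwise and
maps each $H$-orbit in $D'$ to itself.
\end{definition}

Strong visibility is the geometric hypothesis in Kobayashi's
multiplicity-free theorems. Our starting point is the main theorem of
\cite{K07}, which was proved with the help of the classification of
symmetric pairs.

\begin{fact}\label{fact:K}
If $D$ is a Hermitian symmetric space of a semisimple Lie group $G$ and
$(G,H)$ is a symmetric pair, then $H$ acts strongly visibly on $D$.
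\end{fact}

We shall remove the symmetry assumption from both $H$ and $D$, and
replace it by a necessary and sufficient condition.

Let $G_\C$ be a connected complex semisimple group of adjoint type, and
$G$ the identity component of a real form. Fix a Cartan involution
$\theta$, with $\g=\mathfrak k+\mathfrak p$. Let $K\subset G$ and
$G_U\subset G_\C$ be the compact connected groups with Lie algebras
$\mathfrak k$ and $\mathfrak k+i\mathfrak p$. An element
$0\ne Z\in\mathfrak k$, with centralizer $L$ in $G$, gives a decomposition
$\g_\C=\mathfrak n_-+\mathfrak l_\C+\mathfrak n_+$ according to the sign
of the eigenvalues of $\operatorname{ad}(iZ)$. Let $Q$ be the parabolic
subgroup with Lie algebra $\mathfrak l_\C+\mathfrak n_+$, and put
$$
X:=G_\C/Q,\qquad o:=eQ,\qquad D:=G\cdot o\simeq G/L\simeq\Ad(G)Z .
$$
The \emph{elliptic orbit} $D$ is open in its \emph{compact dual} $X$.
Hermitian symmetric spaces of semisimple groups, pseudo-Hermitian
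symmetric spaces, flag manifolds and period domains all arise in this
way. Each $Z'\in\mathfrak k$ with centralizer $\mathfrak l$ defines a
Kirillov--Kostant symplectic form $\omega_{Z'}$ on $D$. If $D$ is
Hermitian symmetric, its K\"ahler form is one of these.

By a \emph{reductive subgroup} of $G$ we mean a group
$H=(H_\C\cap G)_0$, where $H_\C\subset G_\C$ is a connected reductive
algebraic subgroup defined over $\R$. This covers all connected
symmetric, semisimple or compact subgroups. We call $X$
\emph{$H_\C$-spherical} if a Borel subgroup of $H_\C$ has an open orbit
in it. An action is \emph{coisotropic} for $\omega$ if
$(\h\cdot x)^{\perp\omega}\subset\h\cdot x$ on a non-empty open set,
where $\h\cdot x:=T_x(H\cdot x)$.

\begin{theorem}\label{thm:main}
Let $D$ be an elliptic orbit of $G$, and $H$ a reductive subgroup.
The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] The $H$-action on $D$ is strongly visible.
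\item[\rm(ii)] $X$ is $H_\C$-spherical.
\item[\rm(iii)] The $H$-action on $D$ is coisotropic for one,
equivalently for each, of the forms $\omega_{Z'}$.
\item[\rm(iv)] There are a Chevalley involution $C$ of $H_\C$ preserving
$H$ and an anti-holomorphic involution $\sigma$ of $X$ with
$$
\sigma(h\cdot x)=C(h)\cdot\sigma(x)\qquad(h\in H,\ x\in X),
$$
such that $H\cdot S$ is open in $D$ for some non-empty open subset $S$
of $D\cap X^\sigma$.
\end{enumerate}
\end{theorem}

In (i) we use Definition~\ref{def:vis} as it stands: $\sigma$ is not
assumed to be involutive, to be isometric, or to normalize $H$. Since
(ii) involves only complex data, strong visibility depends neither on
the real form nor on the choice of $D$ in $X$.

The slices of \cite{K07} meet all orbits, not only those in an open set.
This remains true here whenever the isotropy group is compact.

\begin{theorem}\label{thm:global}
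Assume that the conditions of Theorem~\ref{thm:main} hold and that $L$
is compact, as is the case for Hermitian symmetric spaces. Then $\sigma$
in {\rm(iv)} can be chosen with the following properties.
\begin{enumerate}
\item[\rm1)] $\sigma(D)=D$, and a connected component of $D^\sigma$ meets
every $H$-orbit in $D$. In particular $\sigma$ preserves every $H$-orbit
in $D$.
\item[\rm2)] If $D$ is a bounded symmetric domain, then $D^\sigma$
contains a closed submanifold diffeomorphic to $\R^m$ which meets every
$H$-orbit. Here $m$ is the least codimension of an $H$-orbit, so no slice
has smaller dimension.
\end{enumerate}
\end{theorem}

Fact~\ref{fact:K} is the Riemannian case of the next statement.

\begin{corollary}\label{cor:symm}
If $X$ is a compact Hermitian symmetric space, then every symmetric
subgroup of $G$ acts strongly visibly on $D$.
\end{corollary}

\begin{example}
1) For $1\le k<n$, the group $SO_0(k,1)\times U(n-k)$ acts strongly
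visibly on the unit ball of $\C^n$, because its complexification is
spherical on $\mathbb P(\C^{k+1}\oplus\C^{n-k})$. If $k$ is odd, this
group has no compact Cartan subgroup.

2) The group $SO_0(p,q-1)$ acts strongly visibly on every elliptic orbit
of $SO_0(p,q)$, because $SO(n-1,\C)$ is spherical on the full flag
variety of $SO(n,\C)$.

For classical $G_\C$, all pairs $(H_\C,X)$ satisfying (ii) are listed in
\cite{AP1,AP2}.
\end{example}

The closest earlier work is that of Tanaka. He proved that a
\emph{compact} real form acts strongly visibly on any spherical variety
\cite[Theorem~1.2]{T22}; for related results on Stein manifolds and
nilpotent orbits, see Akhiezer \cite{A} and Sasaki \cite{S}. Tanaka's
thesis \cite{T15} also constructs visible actions of non-compact groups.
As far as we know, the general results there concern real forms of inner
type, and for such $H$ we claim no priority for (ii)~$\Rightarrow$~(i).
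Theorem~\ref{thm:main} allows all real forms, places the slice in the
prescribed open orbit $D$, and includes the converse. The first of these
points is not a formal consequence of sphericity, as 2) below shows.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[\rm1)] A unipotent group can act on a bounded symmetric domain
coisotropically but not strongly visibly.
\item[\rm2)] There is a spherical variety of a connected reductive group
on which a real form $H$ does not act strongly visibly, although $H$ acts
coisotropically on an invariant open subset with an invariant K\"ahler
form.
\item[\rm3)] A compact group can act on a bounded symmetric domain
visibly but not strongly visibly.
\end{enumerate}
\end{theorem}

In 1), the failure of strong visibility is due to Arashi \cite{Ar}.

Section~\ref{sec:pre} collects the results on spherical varieties that we
use. The heart of the paper is Section~\ref{sec:inv}, where we construct
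a real structure on $X$ which commutes with $\theta$ and has a real point
on $K\cdot o$. Slices are obtained from it in Section~\ref{sec:slice},
and the converse is proved in Section~\ref{sec:conv}.
Section~\ref{sec:rep} gives an application to branching laws, and
Section~\ref{sec:ex} proves Theorem~\ref{thm:sharp}.

\section{Preliminary results}\label{sec:pre}

After conjugation by an element of $G$ we may assume, by Mostow's
theorem, that $\theta(H)=H$. Then $U:=H_\C\cap G_U$ is a compact real
form of $H_\C$. We write $c_U$ for the conjugation with respect to $G_U$.
On $G$ it coincides with the holomorphic involution $\theta$ of $G_\C$.

\subsection{The cone over $X$}

Since $\theta Z=Z$, the involution $\theta$ acts holomorphically on $X$
and fixes $o$. The compact orbit
$$
Y:=K\cdot o\subset D
$$
has the same tangent spaces as the fixed point manifold $X^\theta$.
Hence it is a connected component of $X^\theta$.

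Let $k=\dim\mathfrak n_+$, and let $V\subset\bigwedge^k\g_\C$ be the
irreducible submodule generated by $0\neq v_0\in\bigwedge^k\mathfrak n_+$.
Then $X=G_\C\cdot[v_0]\subset\mathbb P(V)$. We let $\theta$ act on $V$,
with the sign chosen so that $\theta v_0=v_0$. Thus $\theta$ fixes every
vector lying over $Y$. The affine cone $\widehat X\subset V$ over $X$ is
normal. It carries an action of
$$
\widetilde H:=H_\C\times\C^\times ,
$$
where the second factor acts by scalars. We extend $\theta$ and $c_U$ to
$\widetilde H$ by $\theta(t)=t$ and $c_U(t)=\bar t^{-1}$ on $\C^\times$.

\subsection{The Chevalley involution}\label{ss:chev}

Let $T_K$ be the complexification of a maximal torus of
$(U\times U(1))^\theta$. Its centralizer $T$ in $\widetilde H$ is a
maximal torus, so no root vanishes on $\ft_K=\ft^\theta$. Fix a
$\theta$-stable Borel subgroup $B\supset T$. By \cite[\S3]{Ad}, there is
an involution $C$ of $\widetilde H$ which inverts $T$ and commutes with
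$\theta$ and $c_U$. It preserves $H_\C$ and $H$. Put
$$
\kappa:=C\circ c_U .
$$
This is the conjugation of $\widetilde H$ with respect to a split real
form. It commutes with $\theta$, preserves every root space, and
satisfies $\overline{\chi\circ\kappa}=\chi$ for all characters $\chi$ of
$T$.

\begin{lemma}\label{lem:lines}
Let $E\subset\widetilde H$ be a $\theta$-stable algebraic subgroup
containing $T_K$. Then $\kappa(\fe)=\fe$, and
$\overline{\chi\circ\kappa}=\chi$ for the differential $\chi$ of every
algebraic character of $E$.
\end{lemma}

\begin{proof}
Suppose that two roots $\alpha,\beta$ agree on $\ft_K$. Then
$(\alpha+\theta\alpha,\beta)=\frac12|\beta+\theta\beta|^2>0$, so
$(\alpha',\beta)>0$ for $\alpha'=\alpha$ or $\alpha'=\theta\alpha$. As
$\alpha'-\beta$ vanishes on $\ft_K$, it is not a root, and therefore
$\beta=\alpha'$. It follows that the joint eigenspaces of $\ft_K$ and
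$\theta$ in $\widetilde\h$ with non-zero $\ft_K$-weight are lines. Each
of them is $\kappa$-stable.

Now $\fe$ is the sum of $\fe\cap\ft$ and some of these lines. The space
$\fe\cap\ft$ is cut out by integral weights, so it too is
$\kappa$-stable. Finally, $\chi$ vanishes on the lines, which lie in
$[\ft_K,\fe]$, and on $\fe\cap\ft$ it is the restriction of an integral
weight.
\end{proof}

\subsection{Spherical varieties}

We need four published results. In the first three, the acting group is
connected and reductive over $\C$.

\begin{fact}[Vinberg--Kimelfeld \cite{VK}]\label{fact:VK}
An irreducible affine variety has an open Borel orbit if and only if its
coordinate ring is multiplicity-free.
\end{fact}

\begin{fact}[Akhiezer--Cupit-Foutou {\cite[\S4]{AC}}]\label{fact:AC}
If $I$ is a spherical subgroup and $\kappa$ is the conjugation of a split
real form, then $\kappa(I)$ is conjugate to $I$.
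\end{fact}

This is a consequence of Losev's uniqueness theorem \cite{L}.

Let $R=\bigoplus_{\lambda\in\Gamma}R_\lambda$ be the decomposition into
irreducible modules of the coordinate ring of a normal affine spherical
variety. The monoid $\Gamma$ of highest weights is finitely generated.
Write $R_\lambda R_\mu$ for the linear span of products. The \emph{root
monoid} is generated by the elements $\lambda+\mu-\nu$ with
$R_\nu\subset R_\lambda R_\mu$.

\begin{fact}[Avdeev--Cupit-Foutou \cite{AvC}, building on Knop \cite{Kn}]
\label{fact:free}
The root monoid is generated by a linearly independent set $\Sigma$.
\end{fact}

The elements of $\Sigma$ are the indecomposable elements of the root
monoid, so each has the form $\lambda+\mu-\nu$ as above. Let $\Lambda$ be
the lattice generated by $\Gamma$. For a character $b$ of $\Lambda$ we
also write $b$ for the operator which multiplies $R_\lambda$ by
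$b(\lambda)$. Clearly
\begin{equation}\label{eq:aut}
b\text{ is a ring automorphism of }R\iff b|_\Sigma=1 .
\end{equation}

\begin{fact}[Huckleberry--Wurzbacher {\cite[\S6]{HW}}]\label{fact:HW}
A Hamiltonian action of a connected compact group $U$ by holomorphic
isometries on a connected compact K\"ahler manifold is coisotropic if and
only if the manifold is $U_\C$-spherical.
\end{fact}

\subsection{Real structures}

From here to the end of Section~\ref{sec:slice} we assume (ii). Then
$\widehat X$ is $\widetilde H$-spherical, and we use the above notation
for $R:=\C[\widehat X]$. Each $R_\lambda$ consists of homogeneous
functions of one degree. We have $\theta R_\lambda=R_{\theta\lambda}$, so
$\theta$ permutes $\Sigma$.

A \emph{real structure} will mean an antilinear ring automorphism $s$ of
$R$ with
$$
s^2=1,\qquad s(h\cdot f)=\kappa(h)\cdot s(f)\quad(h\in\widetilde H).
$$
An antilinear map with this equivariance preserves highest weights, hence
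each $R_\lambda$. The formula $f(\sigma_s p)=\overline{(sf)(p)}$ defines
an anti-holomorphic involution $\sigma_s$ of $\widehat X$, and of $X$,
with $\sigma_s(h\cdot p)=\kappa(h)\cdot\sigma_s(p)$.

\begin{lemma}\label{lem:real}
A real structure exists.
\end{lemma}

\begin{proof}
Let $\widetilde H/I$ be the open orbit in $\widehat X$. By
Fact~\ref{fact:AC}, $\kappa(I)=gIg^{-1}$ for some $g$. Put
$\tau(hI):=\kappa(h)gI$ and $s'f:=\overline{f\circ\tau}$. This is an
antilinear $\kappa$-equivariant automorphism of the multiplicity-free
ring $\C[\widetilde H/I]$. It preserves each irreducible summand, and
therefore preserves $R$.

If $s'$ multiplies a highest weight vector of $R_\lambda$ by $c_\lambda$,
then $s'^2$ acts on $R_\lambda$ by $|c_\lambda|^2$. Since $s'^2$ is a
ring automorphism, $|c_\nu|=|c_\lambda||c_\mu|$ whenever
$R_\nu\subset R_\lambda R_\mu$. Hence $s|_{R_\lambda}:=|c_\lambda|^{-1}s'$
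defines a real structure.
\end{proof}

\section{Construction of the anti-holomorphic involution}\label{sec:inv}

The real structure just found need not commute with $\theta$, and its
real points need not be related to $D$. Both defects can be repaired.

\begin{prop}\label{prop:key}
There is a real structure $s_1$ which commutes with $\theta$ and for
which $\sigma_{s_1}$ has a fixed point in $Y$.
\end{prop}

We first degenerate the multiplication of $R$ at a point of $Y$, in the
spirit of Popov's contractions \cite{P}. For the degenerate
multiplication, Lemma~\ref{lem:lines} supplies a preferred real
structure. Fact~\ref{fact:free} then lets us deform it to a real
structure of $R$ while the real point moves inside $Y$.

\subsection{Leading coefficients at a point of $Y$}

The torus $T_K$ preserves the projective variety $Y$, so it fixes a point
$y\in Y$. Choose $0\ne v\in\widehat X$ over $y$; then $\theta v=v$. Take
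a basis $\xi_0,\xi_1,\dots$ of $V^*$ consisting of joint eigenvectors of
$T_K$ and $\theta$, with $\xi_0(v)=1$ and $\xi_j(v)=0$ for $j>0$. Note
that $\theta\xi_0=\xi_0$. After renumbering, the functions
$z_j=\xi_j/\xi_0$ $(1\le j\le n=\dim_\C X)$ are local coordinates of $X$
at $y$.

To $f\in R$ of degree $k$ we attach the Taylor series of $f/\xi_0^k$ in
$z_1,\dots,z_n$. Order $\mathbb Z^n$ lexicographically. For
$\lambda\in\Gamma$, let $w(\lambda)\in\mathbb N^n$ be the least exponent
occurring in the series of any element of $R_\lambda$, and put
$$
\ell_\lambda(f):=\text{the coefficient of }z^{w(\lambda)}
\text{ in the series of }f\qquad(f\in R_\lambda).
$$
Then $\ell_\lambda$ is a non-zero $T_K$-eigenvector in $R_\lambda^*$, and
\begin{equation}\label{eq:theta}
w(\theta\lambda)=w(\lambda),\qquad
\ell_{\theta\lambda}(\theta f)=\epsilon_\lambda\,\ell_\lambda(f),
\end{equation}
where $\epsilon_\lambda=\pm1$ is the eigenvalue of $\theta$ on
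$z^{w(\lambda)}$.

Multiplication of series shows that $w(\nu)\ge w(\lambda)+w(\mu)$ if
$R_\nu\subset R_\lambda R_\mu$. Let $\Gamma(\lambda,\mu)$ be the set of
such $\nu$ for which equality holds. Writing $(fg)_\nu$ for the component
of $fg$ in $R_\nu$, we get
\begin{equation}\label{eq:prod}
\ell_\lambda(f)\,\ell_\mu(g)=\sum_{\nu\in\Gamma(\lambda,\mu)}
\ell_\nu((fg)_\nu)\qquad(f\in R_\lambda,\ g\in R_\mu).
\end{equation}
Take $f=h\cdot f_\lambda$ and $g=h\cdot f_\mu$, where $f_\lambda,f_\mu$
are highest weight vectors and $h\in\widetilde H$ is generic. The left
side is non-zero by irreducibility, and $fg\in R_{\lambda+\mu}$. Hence
$\lambda+\mu\in\Gamma(\lambda,\mu)$.

Thus $w$ extends to a homomorphism $\Lambda\to\mathbb Z^n$, and $w\le0$
on $\Sigma$. Put $\Sigma_0:=\{\gamma\in\Sigma:w(\gamma)=0\}$. This set is
$\theta$-stable, and
\begin{equation}\label{eq:face}
\lambda+\mu-\nu\in\mathbb N\Sigma_0\qquad
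\text{for }\nu\in\Gamma(\lambda,\mu).
\end{equation}

\subsection{Reality of the leading coefficients}

Fix a real structure $s$.

\begin{lemma}\label{lem:a}
There is a unitary character $a$ of $\Lambda$, trivial on $\Sigma_0$,
such that
$$
\overline{\ell_\lambda(sf)}=a(\lambda)\,\ell_\lambda(f)
\qquad(\lambda\in\Gamma,\ f\in R_\lambda).
$$
\end{lemma}

\begin{proof}
Let $\mathcal A\subset\C[\widetilde H]$ be the span of the functions
$h\mapsto\ell_\lambda(h\cdot f)$. Under right translations it is
isomorphic to $R$ as a module, so it is multiplicity-free. By
\eqref{eq:prod} it is a subalgebra. Since
$\lambda+\mu\in\Gamma(\lambda,\mu)$, it is generated by the summands
belonging to a finite set of generators of $\Gamma$. The variety
$\operatorname{Spec}\mathcal A$ has a dense orbit whose isotropy group is
the common stabilizer of all the $\ell_\lambda$. By Fact~\ref{fact:VK}
this subgroup is spherical.

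Let $E$ be the common stabilizer of the lines $\C\ell_\lambda$. It
contains the previous subgroup, so $\fe+\mathfrak b'=\widetilde\h$ for
some Borel subalgebra $\mathfrak b'$. Consequently $R_\lambda$ is
generated as an $\fe$-module by a single $\mathfrak b'$-eigenvector. An
$\fe$-eigenvector in $R_\lambda^*$ is therefore determined up to a scalar
by its character.

The group $E$ contains $T_K$ and is $\theta$-stable by \eqref{eq:theta}.
By Lemma~\ref{lem:lines}, the linear form
$f\mapsto\overline{\ell_\lambda(sf)}$ is an $\fe$-eigenvector with the
same character as $\ell_\lambda$. So it equals $a(\lambda)\ell_\lambda$
for some scalar $a(\lambda)$, and $s^2=1$ gives $|a(\lambda)|=1$.

Apply \eqref{eq:prod} to $sf$ and $sg$, and take complex conjugates:
$$
a(\lambda)a(\mu)\,\ell_\lambda(f)\ell_\mu(g)
=\sum_{\nu\in\Gamma(\lambda,\mu)}a(\nu)\,\ell_\nu((fg)_\nu).
$$
The bilinear forms $\ell_\nu((fg)_\nu)$ are linearly independent, because
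$R_\lambda\otimes R_\mu$ maps onto the sum of these $R_\nu$. Comparison
with \eqref{eq:prod} gives $a(\nu)=a(\lambda)a(\mu)$ for all
$\nu\in\Gamma(\lambda,\mu)$. The case $\nu=\lambda+\mu$ shows that $a$
extends to a character of $\Lambda$. Each element of $\Sigma_0$ has the
form $\lambda+\mu-\nu$ with $\nu\in\Gamma(\lambda,\mu)$, so
$a|_{\Sigma_0}=1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Put $s_0:=a\circ s$. This map need not be multiplicative, but it is
antilinear and $\kappa$-equivariant, and
\begin{equation}\label{eq:s0}
\ell_\lambda(s_0f)=\overline{\ell_\lambda(f)} .
\end{equation}
By Schur's lemma these properties determine $s_0$. In view of
\eqref{eq:theta} they also hold for $\theta s_0\theta$. Hence $s_0$
commutes with $\theta$, and
$$
\theta s\theta=(a\circ\theta)^{-1}s_0=\frac{a}{a\circ\theta}\,s .
$$
Both $s$ and $\theta s\theta$ are ring automorphisms, so
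\eqref{eq:aut} shows that $a\circ\theta=a$ on $\Sigma$.

We may therefore choose a $\theta$-invariant function
$\varphi:\Sigma\to\R$ with $e^{i\varphi}a=1$ on $\Sigma$ and $\varphi=0$
on $\Sigma_0$. As $\Sigma$ is linearly independent, $\varphi$ extends to
a linear form on $\Lambda\otimes\R$. By averaging we make the extension
$\theta$-invariant. Define
$$
s_1:=e^{i\varphi}s_0=(e^{i\varphi}a)\,s .
$$
The first expression shows that $s_1$ commutes with $\theta$. The second
shows that it is a real structure, by \eqref{eq:aut} and
$|e^{i\varphi}a|=1$.

It remains to find the fixed point. For $t\in\R$ define a linear form
$p_t$ on $R$ by
$$
p_t|_{R_\lambda}:=
\begin{cases}
e^{it\varphi(\lambda)}\,\ell_\lambda&\text{if }w(\lambda)=0,\\
0&\text{if }w(\lambda)>0 .
\end{cases}
$$
Then $p_0$ is evaluation at $v$. We claim that $p_t(fg)=p_t(f)p_t(g)$ for
$f\in R_\lambda$ and $g\in R_\mu$. If $w(\lambda)+w(\mu)>0$, both sides
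vanish. Otherwise the claim follows from \eqref{eq:prod}, because
$\varphi(\nu)=\varphi(\lambda)+\varphi(\mu)$ for
$\nu\in\Gamma(\lambda,\mu)$ by \eqref{eq:face}.

Thus $t\mapsto p_t$ is a continuous path in $\widehat X\setminus\{0\}$
through $v$. It is fixed pointwise by $\theta$, by \eqref{eq:theta} and
since $\epsilon_\lambda=1$ when $w(\lambda)=0$. Its image in $X$ lies in
the component of $X^\theta$ through $y$, which is $Y$. Finally, for
$f\in R_\lambda$ with $w(\lambda)=0$, \eqref{eq:s0} gives
$$
p_t(s_1f)=e^{i(t+1)\varphi(\lambda)}\,\overline{\ell_\lambda(f)},\qquad
\overline{p_t(f)}=e^{-it\varphi(\lambda)}\,\overline{\ell_\lambda(f)} .
$$
These agree for $t=-1/2$. Hence $p_{-1/2}$ is fixed by $\sigma_{s_1}$.
\qed

\section{Slices in $D$}\label{sec:slice}

With $s_1$ as in Proposition~\ref{prop:key}, put
$$
\sigma:=\sigma_{s_1}\circ\theta .
$$
This is an anti-holomorphic involution of $X$ with a fixed point in
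$Y\subset D$. For $h\in H$ we have $\kappa\theta(h)=\kappa c_U(h)=C(h)$,
so $\sigma(h\cdot x)=C(h)\cdot\sigma(x)$.

\subsection{Proof of (ii) $\Rightarrow$ (iv) $\Rightarrow$ (i)}
\label{ss:local}

Write $\h^{-C}$ for the $(-1)$-eigenspace of $C$ in $\h$.

\begin{lemma}\label{lem:span}
We have $\h_\C^{-C}\cdot x=T_xX$ for all $x$ in a non-empty Zariski open
subset of $X$.
\end{lemma}

\begin{proof}
The condition is Zariski open, so one point suffices. The space
$\h_\C^{-C}$ is spanned by $\ft\cap\h_\C$ and the vectors
$e_\alpha-Ce_\alpha$, where $e_\alpha$ runs over the positive root
vectors. As $g$ tends to infinity along a regular dominant one-parameter
subgroup, $\Ad(g)\h_\C^{-C}$ converges in the Grassmannian to
$\mathfrak b\cap\h_\C$. Let $x_0$ lie in the open $B$-orbit. Then
$(\Ad(g)\h_\C^{-C})\cdot x_0=T_{x_0}X$ for large $g$, and $x=g^{-1}x_0$
has the required property.
\end{proof}

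The set $D\cap X^\sigma$ is a non-empty totally real submanifold of real
dimension $n$, so it is Zariski dense in $X$. Let $S$ be its intersection
with the open set of Lemma~\ref{lem:span}.

For $x\in S$, decompose $T_xX=T_x^+\oplus T_x^-$ into the eigenspaces of
$d\sigma$. Then $T_x^+=T_xS$, and $T_x^-=JT_x^+$ has real dimension $n$.
The real subspace $\h^{-C}\cdot x$ lies in $T_x^-$ and spans $T_xX$ over
$\C$. Therefore
\begin{equation}\label{eq:minus}
T_x^-=\h^{-C}\cdot x\subset\h\cdot x\qquad(x\in S).
\end{equation}
So $H\times S\to D$ is a submersion, and $D':=H\cdot S$ is open. This
proves (iv).

Under (iv) we have $\sigma(h\cdot x)=C(h)\cdot x$ for $x\in S$. Thus
$\sigma$ maps each $H$-orbit in $D'$ to itself, which is (i). \qed

\subsection{Proof of Theorem~\ref{thm:global}}

We first show that $\sigma(D)=D$. Give $V$ the $G_U$-invariant inner
product with $|v_0|=1$. For it $\theta$ is unitary, and $\mathfrak p$
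acts by self-adjoint operators which anticommute with $\theta$. Hence the
Hermitian form $q(v):=\langle v,\theta v\rangle$ is $G$-invariant, and
$D$ lies in the open set $X_+:=\{[v]\in X:q(v)>0\}$.

The summands $R_\lambda\subset V^*$ are mutually inequivalent, hence
orthogonal. On each of them $s_1$ multiplies the norm by a constant, by
Schur's lemma, and this constant is $1$ because $s_1^2=1$. So
$\sigma_{s_1}$ is induced by an antiunitary map of $V$ commuting with
$\theta$. It follows that $\sigma(X_+)=X_+$.

Every point of $D$ has the form $[e^Av]$ with $A\in\mathfrak p$ and
$v\in K\cdot v_0$. Here $q(e^Av)=1$. Since $\theta v=v$, we have
$\langle A^jv,v\rangle=0$ for odd $j$, and so
$$
|e^Av|^2=\langle e^{2A}v,v\rangle\ge2|Av|^2 .
$$
As $L$ is compact, $\mathfrak l\subset\mathfrak k$, and $Av\neq0$ for
$A\ne0$. Hence $|e^Av|\to\infty$ as $A\to\infty$, uniformly in $v$. Thus
$q$ vanishes on the boundary of $D$, and $D$ is a connected component of
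$X_+$. Since $\sigma$ has a fixed point in $D$, we get $\sigma(D)=D$.

1) Let $g_0$ be a $G$-invariant Riemannian metric on $D$. The metric
$g_0+\sigma^*g_0$ is complete, and is invariant under $H$ and $\sigma$.
Fix $x\in S$, and let $\mathcal N$ be the normal space of $H\cdot x$ at
$x$. By \eqref{eq:minus}, $\mathcal N\subset(T_x^-)^\perp=T_x^+$.
Therefore the connected set $\exp_x\mathcal N$ is fixed pointwise by
$\sigma$.

The group $H$ acts properly, so $H\cdot x$ is closed. Given $x'\in D$,
let $h\cdot x$ be a point of $H\cdot x$ nearest to $x'$. A shortest
geodesic from $x$ to $h^{-1}x'$ is normal to the orbit, so
$h^{-1}x'\in\exp_x\mathcal N$. Thus $D=H\cdot\exp_x\mathcal N$.

2) We can use the Bergman metric in 1), since every anti-holomorphic
automorphism preserves it. Then $\exp_x$ is a diffeomorphism. The orbits
of codimension $m$ fill a dense set, so we can choose $x\in S$ in one of
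them. The submanifold $\exp_x\mathcal N$ has the stated properties. \qed

\section{Strong visibility implies sphericity}\label{sec:conv}

We now drop assumption (ii). Both $D=\Ad(G)Z$ and $X=\Ad(G_U)Z$ are
Zariski dense totally real submanifolds of the complex orbit
$\cX:=\Ad(G_\C)Z$, of half its real dimension. Their complex structures
are restrictions of one invariant algebraic tensor $J$ on $\cX$, which
acts by $\pm i$ on $\mathfrak n_\mp$. Hence $d^cF:=-dF\circ J$ makes
sense for rational functions $F$ on $\cX$, and restricts to the usual
operator on both $D$ and $X$. Likewise each $\omega_{Z'}$ extends to an
algebraic symplectic form on $\cX$, whose restriction to $X$ is a
$G_U$-invariant symplectic form.

Let $\cF:=\C(\cX)^{H_\C}$. For either of the two real forms, $\cF$ is
spanned over $\C$ by its real-valued elements. By Rosenlicht's theorem,
the differentials of these elements span the conormal spaces of the
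$H$-orbits in $D$, respectively of the $U$-orbits in $X$, on an invariant
dense open set. We call the points of this set \emph{generic}.

\subsection{A rank condition}

Let $m$ be the codimension of a principal $U$-orbit $U\cdot x$ in $X$.
Consider the condition
\begin{equation}\label{eq:rank}
m\le\rank\fu-\rank\fu_x .
\end{equation}
For symplectic forms the next lemma is known (cf.\ \cite{HW}). We need it
for degenerate forms as well.

\begin{lemma}\label{lem:rank}
Let $\beta$ be a $U$-invariant $2$-form on a non-empty invariant open
subset of $X$. Suppose that there is an equivariant map $\Phi$ to $\fu^*$
with $d\langle\Phi,A\rangle=\beta(A_X,\cdot)$ for $A\in\fu$, where $A_X$
is the vector field of $A$.
\begin{enumerate}
\item[\rm1)] If $(\fu\cdot x)^{\perp\beta}\subset\fu\cdot x$ on a
non-empty open set, then \eqref{eq:rank} holds.
\item[\rm2)] If \eqref{eq:rank} holds and $\beta$ is symplectic, then the
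action is coisotropic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ lie in a principal orbit, and put $\eta:=\Phi(x)$. By
equivariance, $\fu_\eta=\{A:A_X(x)\in(\fu\cdot x)^{\perp\beta}\}$. This
subalgebra contains $\fu_x$ and has the same rank as $\fu$.

1) Choose $x$ in the given open set so that $\dim\fu_{\Phi(\cdot)}$ is
constant near $x$. Let $N:=\ker\beta_x$ and
$\mathfrak a:=\{A:A_X(x)\in N\}$. Then $\mathfrak a$ is the annihilator
of the image of $d\Phi_x$, and $\fu_x\subset\mathfrak a\subset\fu_\eta$.
The hypothesis gives $N\subset(\fu\cdot x)^{\perp\beta}\subset\fu\cdot x$,
whence
$$
\dim\fu_\eta/\mathfrak a=\dim(\fu\cdot x)^{\perp\beta}/N=m .
$$

Next we use an argument of Duflo and Vergne \cite{DV}. Let $\eta(t)$ be
the image under $\Phi$ of a curve through $x$, and let
$A,A'\in\fu_\eta$. Extend $A$ smoothly to $A(t)\in\fu_{\eta(t)}$.
Differentiating $\eta(t)([A(t),A'])=0$ at $t=0$ gives
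$\dot\eta(0)([A,A'])=0$. Hence $[\fu_\eta,\fu_\eta]\subset\mathfrak a$.

So the center of $\fu_\eta$ maps onto $\fu_\eta/\mathfrak a$. Together
with a maximal abelian subalgebra of $\fu_x\subset\mathfrak a$, it spans
an abelian subalgebra of dimension at least $\rank\fu_x+m$.

2) The space $\fu\cdot x\cap(\fu\cdot x)^{\perp\beta}\simeq\fu_\eta/\fu_x$
has dimension at least $\rank\fu-\rank\fu_x\ge m$, while
$(\fu\cdot x)^{\perp\beta}$ has dimension $m$.
\end{proof}

\subsection{Proof of (ii) $\Leftrightarrow$ (iii) and of
Corollary~\ref{cor:symm}}

Up to sign, $\omega_Z$ is a K\"ahler form on $X$. By Fact~\ref{fact:HW}
and Lemma~\ref{lem:rank}, condition (ii) is equivalent to
\eqref{eq:rank}, and hence to the coisotropy of the $U$-action for any
given $\omega_{Z'}$. On $X$, as well as on $D$, coisotropy means that the
Poisson bracket of $\omega_{Z'}$ vanishes on $\cF$. By Zariski density,
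this is one and the same condition on $\cX$. \qed

\medskip
In the situation of Corollary~\ref{cor:symm}, $U$ is a symmetric subgroup
of $G_U$. By Hermann's theorem \cite{He}, the normal space $\mathcal N$
of a principal $U$-orbit is tangent to a flat of $X$. The K\"ahler form
is given by a linear form evaluated on Lie brackets, so it vanishes on
$\mathcal N$. Hence $J\mathcal N$, which is the symplectic orthogonal of
the orbit, is tangent to the orbit. Now Fact~\ref{fact:HW} gives (ii),
and Section~\ref{sec:slice} gives the corollary. \qed

\subsection{Proof of (i) $\Rightarrow$ (ii)}

The map $\sigma$ in (i) is not known to respect any K\"ahler form.
However, it changes the sign of $dd^cf$ for every invariant function $f$,
and we work with these forms instead.

Let $2r$ be the largest rank attained by $dd^cF$ for $F\in\cF$. For
either real form, it is attained by a real-valued $f\in\cF$. Indeed, if
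$F=f_1+if_2$ attains it, then $(dd^c(f_1+tf_2))^r$ is a non-zero
polynomial in $t$.

\begin{lemma}\label{lem:ker}
Let $x$ be a generic point of $D$ or of $X$, and let $f\in\cF$ be
real-valued and regular at $x$, with $(dd^cf)^r_x\ne0$. Then
$N:=\ker(dd^cf)_x$ is tangent to the orbit through $x$.
\end{lemma}

\begin{proof}
Let $g\in\cF$ be real-valued and regular at $x$, with $g(x)=0$. At $x$ we
have $dd^c(f+tg^2)=dd^cf+2t\,dg\wedge d^cg$. The $(r+1)$-st power of this
form vanishes for all $t$, so $(dd^cf)^r\wedge dg\wedge d^cg=0$. Hence
$dg\wedge d^cg$ vanishes on $N$. The space $N$ is $J$-stable, and
evaluation on $(v,Jv)$ gives $dg(v)^2+dg(Jv)^2=0$ for $v\in N$. The
covectors $dg$ span the conormal space of the orbit.
\end{proof}

If $r=0$, the lemma gives $m=0$, and \eqref{eq:rank} holds. Suppose that
$r\ge1$. We claim that (i) implies the following identity on $\cX$:
\begin{equation}\label{eq:P}
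dF_1\wedge dF_2\wedge(dd^cF)^{r-1}=0\qquad(F,F_1,F_2\in\cF).
\end{equation}

Let $f,f_1,f_2\in\cF$ be real-valued on $D$, with $(dd^cf)^r\neq0$.
Remove from $D'$ the non-generic points, the points where one of these
functions is not regular, and the zeros of $(dd^cf)^r$. The remaining set
is non-empty, open and $H$-invariant, hence $\sigma$-invariant. On it,
Lemma~\ref{lem:ker} shows that $df_1$ and $df_2$ vanish on the kernel of
$dd^cf$. Therefore
$$
df_1\wedge df_2\wedge(dd^cf)^{r-1}=\psi\cdot(dd^cf)^r
$$
for an $H$-invariant function $\psi$. Since $\sigma$ preserves orbits, it
fixes $f,f_1,f_2$ and $\psi$. Since it is anti-holomorphic,
$\sigma^*dd^cf=-dd^cf$. Applying $\sigma^*$ to the equation gives
$\psi=-\psi$, so $\psi=0$.

This proves \eqref{eq:P} for such $f,f_1,f_2$, by Zariski density. The
left side of \eqref{eq:P} is polynomial in $F$ and linear in $F_1,F_2$.
So we may drop first the rank condition on $f$ and then the reality
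conditions, and the claim follows.

Now pass to $X$. Choose $f\in\cF$ real-valued on $X$ with
$(dd^cf)^r\ne0$, and put $\beta:=dd^cf$. At the points $x$ allowed in
Lemma~\ref{lem:ker} we have $\ker\beta_x\subset\fu\cdot x$. By
\eqref{eq:P}, the conormal space of the orbit is isotropic for the form
dual to $\beta_x$ on $T_xX/\ker\beta_x$. Equivalently,
$(\fu\cdot x)^{\perp\beta}\subset\fu\cdot x$. Lemma~\ref{lem:rank}
applies with $\langle\Phi,A\rangle=-d^cf(A_X)$ and yields
\eqref{eq:rank}, hence (ii). The proof of Theorem~\ref{thm:main} is
complete. \qed

\section{An application to representation theory}\label{sec:rep}

We use Kobayashi's theorem \cite[Theorem~2.2]{K08} in the following form.
Let $\mathcal L\to D$ be an $H$-equivariant holomorphic line bundle.
Suppose that an anti-holomorphic involution of $D$ preserves every
$H$-orbit, and lifts to a fiberwise antilinear anti-holomorphic
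involution of $\mathcal L$ which is equivariant with respect to an
involution of $H$. Then every unitary representation of $H$ realized in
holomorphic sections of $\mathcal L$ is multiplicity-free.

\begin{corollary}
Let $G$ be simple of Hermitian type, and let $H$ be a reductive subgroup
such that the compact dual of $G/K$ is $H_\C$-spherical. Let $\pi$ be an
irreducible unitary highest weight representation of scalar type of the
universal cover $G^\sim$. Then the restriction of $\pi$ to the analytic
subgroup with Lie algebra $\h$ is multiplicity-free.
\end{corollary}

\begin{proof}
Take $\sigma$ from Theorem~\ref{thm:global}, and choose a fixed point of
$\sigma$ as the base point of $D=G^\sim/K^\sim$. Conjugation by $\sigma$
induces an involution $\widetilde\sigma$ of $G^\sim$ which preserves $\h$
and $K^\sim$. It acts by $-1$ on the center of $\mathfrak k$, because
$\sigma$ is anti-holomorphic. The representation $\pi$ is realized in
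holomorphic sections of $G^\sim\times_{K^\sim}\C_\chi$ for a unitary
character $\chi$, and $\chi\circ\widetilde\sigma=\bar\chi$. So
$[g,z]\mapsto[\widetilde\sigma(g),\bar z]$ is the required lift.
\end{proof}

\section{Coisotropic, visible, and strongly visible actions}\label{sec:ex}

We finish with the three examples that make up Theorem~\ref{thm:sharp}.

\subsection{A unipotent group}

Realize the Hermitian symmetric space of $SU(3,2)$ as
$$
D=\{(z,u)\in M_2(\C)\times\C^2:\
\Psi(z,u):=\tfrac1{2i}(z-z^*)-uu^*>0\}.
$$
Let $H$ be the unipotent group of the maps
$(z,u)\mapsto(z+b+2iuv^*+ivv^*,\,u+v)$, where $b=b^*$ and $v\in\C^2$. Its
orbits are the fibers of $\Psi$, and they have codimension $4$.

The Bergman potential is a multiple of $\log\det\Psi$. So the translation
by $b$ has a Hamiltonian proportional to $\operatorname{tr}(\Psi^{-1}b)$,
which is constant on orbits. These translations thus give a
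$4$-dimensional subspace of $\h\cdot x\cap(\h\cdot x)^{\perp\omega}$, and
the action is coisotropic.

It is not strongly visible, by the following argument of \cite[\S2]{Ar}.
The complex tangent space of each orbit is identified with $\C^2$ by
$du$, and on it the Levi form of $\Psi$ is $w\mapsto-ww^*$. An
anti-holomorphic map preserving $\Psi$ would induce an antilinear map $A$
of $\C^2$ with $(Aw)(Aw)^*=ww^*$. Such an $A$ would preserve every
complex line, which is impossible.

\subsection{A spherical variety}

Let $M=SL(2,\C)\times\C^\times$. Write its points as $(u,v,\zeta)$, where
$u,v$ are the columns of the matrix. The group
$H=SU(2)\times\C^\times$ acts freely by
$$
(k,t)\cdot(u,v,\zeta)=(t\,ku,\ t^{-1}kv,\ \bar t\zeta).
$$
The action extends to $H_\C=SL(2,\C)\times(\C^\times)^2$, with $t$ and
$\bar t$ becoming independent, and $M$ is $H_\C$-spherical. The functions
$$
P_1=|u/\zeta|^2,\qquad P_2=|\zeta v|^2,\qquad P_3=(\zeta u)^*(v/\zeta)
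$$
are $H$-invariant.

Suppose that an anti-holomorphic diffeomorphism $\sigma$ of an open set
preserves $P_1$ and $P_3$, and write $f^\sigma:=\overline{f\circ\sigma}$.
In each of the identities $P_j\circ\sigma=P_j$, both sides are sums of
products of a holomorphic and an anti-holomorphic function. Comparing the
spans of the holomorphic factors on a small ball, we find
$$
\operatorname{span}\{(u_j/\zeta)^\sigma\}=\operatorname{span}\{u_j/\zeta\},
\qquad
\operatorname{span}\{(\zeta u_j)^\sigma\}=\operatorname{span}\{v_j/\zeta\}.
$$
So $(u_1/u_2)^\sigma$ is a M\"obius transform both of $u_1/u_2$ and of
$v_1/v_2$. These two functions are functionally independent, a
contradiction. Hence the action is not strongly visible.

On the other hand, $dd^c(P_1+P_2)$ is semipositive, and its kernel is
tangent to the curves $c\mapsto(cu,c^{-1}v,c\zeta)$. Along such a curve
$P_3$ is multiplied by $(\bar c/c)^2$. Therefore
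$P_1+P_2+(\operatorname{Im}P_3)^2$ is strictly plurisubharmonic near any
orbit on which $P_3$ is real and non-zero. It defines an invariant
K\"ahler form with an equivariant moment map $\Phi$. The kernel of this
form on the orbit through $x$ is isomorphic to $\h_{\Phi(x)}$, of
dimension at least $\rank\h=3$. The orbits have codimension $3$, so they
are coisotropic.

\subsection{A visible action which is not strongly visible}

Let $H=U(6)$ act by left multiplication on
$D=\{W\in M_{6,2}(\C):W^*W<1\}$. The compact dual contains $M_{6,2}(\C)$
as an open subset, and the linear functions on this space form two copies
of one irreducible $H$-module. So (ii) fails, and by
Theorem~\ref{thm:main} the action is not strongly visible.

The orbits are the fibers of $W\mapsto W^*W$. Let $\pi_1,\pi_2,\pi_3$ be
the Pauli matrices, and put
$$
W(t,x):=\begin{pmatrix}t\pi_1+x_1I\\ t\pi_2+x_2I\\ t\pi_3+x_3I
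\end{pmatrix}\qquad(t\in\R,\ x\in\R^3).
$$
Then $W^*W=(3t^2+|x|^2)I+2t\sum_jx_j\pi_j$. This is a local
diffeomorphism from $\R^4$ to the Hermitian matrices near $(t_0,0)$, for
small $t_0>0$. A small neighborhood $S$ of $W(t_0,0)$ in this family is
thus complementary to the orbits, and $H\cdot S$ is open.

For any two members $W,W'$ of the family, corresponding blocks are
commuting Hermitian matrices, so $W^*W'$ is Hermitian. Hence
$W^*(iW')+(iW')^*W=0$, that is, $J(T_WS)\subset\h\cdot W$. Since
$T_WS\cap\h\cdot W=0$, the slice $S$ is also totally real. The action is
visible, and Theorem~\ref{thm:sharp} is proved. \qed

\end{document}
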